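\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{lemma}[trm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\title{Prescribing sign-changing $Q$-curvature:\\ volume bounds, compactness and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conformal metrics on a closed manifold of even dimension whose $Q$-curvatures converge to a function with regular zero set. We prove a concentration-compactness theorem with no assumption on the volumes, on the sign of the curvature, or on the critical GJMS operator $P$. When $\ker P$ consists of constants, the volumes are automatically bounded if $P\geq0$ or if the Morse indices are bounded. As a consequence, the existence theorem of Djadli--Malchiodi and Ndiaye for positive total $Q$-curvature extends to sign-changing functions, under a topological condition on the set where they are positive. We also show that a negative eigenvalue of $P$ can cause blow-up with unbounded volume, entirely within the region where the limiting curvature is non-positive.
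\end{abstract}

\section{Introduction and statement of the main results}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n=2m$. Let $P$ be its critical GJMS operator \cite{GJMS}, which is the Paneitz operator when $n=4$, and let $Q_g$ be its $Q$-curvature. We need the following facts (see \cite{Cha}, \cite{GZ}). The operator $P$ is a self-adjoint differential operator with leading term $(-\Delta)^m$, and $P1=0$. The metric $e^{2u}g$ has $Q$-curvature $K$ exactly when
\begin{equation}\label{presc}
Pu+Q_g=Ke^{nu}.
\end{equation}
Hence $\kappa:=\int_MQ_g$ is a conformal invariant. Its value on the round sphere is
$$\Lambda_1:=(n-1)!\,|S^n|.$$
Integrals and the $L^2$ product $\la\cdot,\cdot\ra$ refer to $g$, and $\bar u$ is the mean value of $u$.

\medskip

Consider metrics $g_k=e^{2u_k}g$ with
\begin{equation}\label{seq}
Pu_k+Q_g=Q_ke^{nu_k},\qquad Q_k\to Q_0\ \text{ in }C^1(M).
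\end{equation}
After the work of Druet and Robert \cite{DR}, Malchiodi \cite{Mal} and Ndiaye \cite{Ndi}, Martinazzi \cite{Mar} described the behavior of such sequences for $Q_0$ of arbitrary sign, under the two hypotheses
\begin{equation}\label{old}
\ker P=\{constants\},\qquad \vol(g_k)=\int_Me^{nu_k}\leq C.
\end{equation}
His result is that alternative (i) or (ii) of Theorem \ref{main} below holds.

If $Q_0$ has no zeros, the volume bound follows by integrating \eqref{seq}. If $Q_0$ changes sign, integration controls only the difference between the positive and the negative part of the curvature, and both could be very large. One therefore needs an a priori bound on the volume before concentration-compactness can be used to solve \eqref{presc}.

For second order equations, Chen and Li \cite{CL2}, \cite{CL3} obtained estimates near the zero set of the curvature under the generic condition
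\begin{equation}\label{reg}
\nabla Q_0\neq0\quad\text{on }\{Q_0=0\}.
\end{equation}
De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} derived from this approach compactness and existence theorems for mean field equations on surfaces. These proofs use the maximum principle and moving planes, which are not available for $P$ on a general manifold. To our knowledge no volume bound was known for sign-changing curvatures when $n\geq4$. Condition \eqref{reg} cannot simply be dropped, as is shown by the large solutions of Borer, Galimberti and Struwe \cite{BGS}; see \cite{Gal}, \cite{NZ} for $n=4$.

Our first theorem assumes \eqref{reg} and neither hypothesis in \eqref{old}. Let $E$ be the finite-dimensional space spanned by the eigenfunctions of $P$ with mean value zero and eigenvalue $\leq0$, and let $\Pi$ be the $L^2$-orthogonal projection onto $E$. The Morse index $\ind(u_k)$ is the number of negative eigenvalues of $P-nQ_ke^{nu_k}$, counted with multiplicity.

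\begin{trm}\label{main}
Let $(u_k)$ satisfy \eqref{seq} and \eqref{reg}, and set $a_k:=\|\Pi u_k\|_{L^2}$. Then
\begin{equation}\label{volest}
\vol(g_k)\leq C(1+a_k^2),
\end{equation}
and a subsequence satisfies one of the following.
\begin{enumerate}
\item[(i)] $(u_k)$ converges in $C^{n-1,\alpha}(M)$ for every $\alpha\in(0,1)$.
\item[(ii)] The volumes are bounded, and there is a finite, possibly empty, set $S\subset\{Q_0>0\}$ such that $u_k\to-\infty$ locally uniformly in $M\setminus S$ and
$$Q_ke^{nu_k}\rightharpoonup\Lambda_1\sum_{x\in S}\delta_x$$
as measures. In particular $\kappa=\Lambda_1\#S$.
\item[(iii)] $a_k\to\infty$ and $(u_k-\bar u_k)/a_k\to\varphi$ in $L^1(M)$, where $\varphi\in H^m(M)$ is non-constant and $\la P\varphi,\varphi\ra\leq0$. Moreover $u_k\to-\infty$ almost everywhere in $\{\varphi<\operatorname{ess\,sup}\varphi\}$. If $\ind(u_k)$ is bounded, then $P\varphi=0$.
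\end{enumerate}
\end{trm}

Alternative (iii) is a counterpart on closed manifolds of the behavior found on Euclidean domains in \cite{ARS} and \cite[Thm. 1]{Mar}. Theorem \ref{main} has the following immediate consequence.

\begin{cor}\label{compa}
In Theorem \ref{main}, assume that $\ker P=\{constants\}$ and that either
\begin{enumerate}
\item $P\geq0$, or
\item $\sup_k\ind(u_k)<\infty$.
\end{enumerate}
Then $\vol(g_k)\leq C$, and $u_k\leq C$ in a neighborhood of $\{Q_0\leq0\}$. If moreover $\kappa\notin\{0,\Lambda_1,2\Lambda_1,\dots\}$, then $(u_k)$ is precompact in $C^{n-1,\alpha}(M)$.
\end{cor}

The first case includes all surfaces, the round spheres of all even dimensions and, by Gursky \cite{Gur}, all four-manifolds with non-negative Yamabe invariant and $\kappa\geq0$.

\medskip

We turn to existence. Assume that $\ker P=\{constants\}$. Metrics of constant $Q$-curvature were found by Chang and Yang \cite{CY} and Brendle \cite{Bre} when $P\geq0$ and $\kappa<\Lambda_1$. Djadli and Malchiodi \cite{DM} for $n=4$, and Ndiaye \cite{Ndi} in general, found them whenever $\kappa$ is not a positive multiple of $\Lambda_1$, without positivity of $P$. For sign-changing functions in dimension $n\geq4$, the results known to us require $P\geq0$ and, in the absence of symmetries, $\kappa\leq\Lambda_1$; see e.g. \cite{BFR}, \cite{Gal}, \cite{NZ}. The next theorem removes both restrictions.

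\begin{trm}\label{exist}
Assume that $\ker P=\{constants\}$ and $I\Lambda_1<\kappa<(I+1)\Lambda_1$ for an integer $I\geq0$. Let $0$ be a regular value of $K\in C^\infty(M)$, and assume that the set $M_+:=\{K>0\}$ either
\begin{enumerate}
\item has more than $I$ connected components, or
\item satisfies $H_j(M_+;\Z_2)\neq0$ for some $j\geq1$.
\end{enumerate}
Then $K$ is the $Q$-curvature of a metric conformal to $g$.
\end{trm}

For $K\equiv1$ this is the theorem of \cite{DM}, \cite{Ndi} with $\kappa>0$. For $I=0$ the condition says that $K$ is positive somewhere, which is also necessary. For $I\geq1$ it is the analogue of the condition in \cite{DLR}; we do not claim that it is necessary.

\medskip

Under \eqref{old}, concentration occurs only where $Q_0>0$, and it is impossible on a locally conformally flat manifold with $\chi(M)\leq0$ \cite[Cor. 3]{Mar}. Both conclusions fail without the volume bound. In particular, Corollary \ref{compa} is false if both 1 and 2 are omitted.

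\begin{trm}\label{example}
There are a closed locally conformally flat four-manifold with $\chi(M)=0$ and $\ker P=\{constants\}$, a smooth function $Q_0$ satisfying \eqref{reg}, and solutions of \eqref{seq} with $Q_k-Q_0$ constant, such that
$$\vol(g_k)\to\infty,\qquad u_k\to-\infty\ \text{ locally uniformly in }\{Q_0>0\}.$$
\end{trm}

Theorems \ref{main}, \ref{exist} and \ref{example} are proved in Sections \ref{secmain}, \ref{secexist} and \ref{secexample}. To prove \eqref{volest} we compare an energy inequality with a Pohozaev identity, a scheme that goes back to \cite{DLN}. The usual energy is of no use here, since a single bubble makes it arbitrarily large. We therefore smooth the curvature measure at a scale which is a negative power of the volume. At this scale the positive and negative parts are separated up to a negligible mass. The smoothed energy then satisfies an inequality with only a logarithmic loss, and it still controls the Pohozaev identity. This last estimate is related to the commutator estimates for smeared charges in \cite{Ser}.

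We also use the symmetrized form of the Pohozaev identity, as in \cite{OS}, and arguments from \cite{BM}, \cite{DM} and \cite{DLR}. The Morse index was used against blow-up with infinite volume, for a boundary problem on surfaces, in \cite{LMR}. The letters $C$ and $c$ denote positive constants whose values may vary.

\section{The case of an arbitrary closed manifold}\label{secmain}

Fix $\tau>0$ such that $L:=P+\tau\Pi$ is positive definite on functions with mean value zero. Let $G$ be its inverse on these functions, with $G1=0$. Then $\la f,Gf\ra+\bar f^{\,2}$ is comparable to $\|f\|^2_{H^{-m}}$. We denote an operator and its kernel by the same symbol, and write $d$ for the distance and $\gamma_m:=\Lambda_1/2$. For a smooth vector field $X$ and for small $r>0$ we set
$$H_X(x,y):=(X_x+X_y)G(x,y),\qquad T:=e^{r^2\Delta}.$$
The following lemma is proved in the appendix.

\begin{lemma}\label{green}
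Off the diagonal, with $d=d(x,y)$ and $C$ independent of $r$, the following hold.
\begin{enumerate}
\item[(a)] $|G+\gamma_m^{-1}\log d|\leq C$ and $|\nabla G|\leq C/d$.
\item[(b)] $|H_X|\leq C$, and $|\la f,H_Xf\ra|\leq C\|f\|^2_{H^{-m}}$ for smooth $f$. If $X(x_0)=0$ and $\nabla X(x_0)=\mathrm{Id}$, then $H_X(x,y)\to-1/\gamma_m$ as $x,y\to x_0$.
\item[(c)] The kernels $TG-G$, $GT-G$ and $TGT-TG$ are at most $Cr^2$.
\item[(d)] $|TG-G|+|GT-G|+|TGT-G|+|TH_XT-H_X|\leq Cr/d$.
\end{enumerate}
Moreover $TG$ and $TGT$ lie between $-C$ and $C\log\frac1r$, and
\begin{equation}\label{diag}
|\nabla_x(GT)|\leq \frac Cr,\qquad TGT(x,x)\geq\frac1{\gamma_m}\log\frac1r-C.
\end{equation}
\end{lemma}

In view of Section \ref{secexist} we treat the slightly more general equation
\begin{equation}\label{gen}
Pu+\vartheta\,\Pi u+q=Ke^{nu}.
\end{equation}
Solutions are taken in $W^{n,p}(M)$ for all $p<\infty$. Set $\mu:=Ke^{nu}$. Then $\int_M\mu=\int_Mq$ and
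\begin{equation}\label{rep}
u=\bar u+G\mu-Gq+\psi,\qquad\psi:=(\tau-\vartheta)G\Pi u\in E.
\end{equation}
We compute $\int_M(Xu)\mu$ in two ways: by integration by parts, and from \eqref{rep} and the symmetry of $G$. This gives the Pohozaev identity
\begin{equation}\label{poho}
-\frac1n\int_M(XK+K\diver X)e^{nu}=\frac12\la\mu,H_X\mu\ra+\int_MX(\psi-Gq)\,\mu.
\end{equation}

The next proposition is the main estimate of the paper.

\begin{prop}\label{key}
Let $u$ solve \eqref{gen} with $|\vartheta|\leq1$. Assume that, for a constant $A\geq1$ and a smooth vector field $X$,
\begin{equation}\label{hyp}
\|q\|_{L^\infty}+\|K\|_{C^1}\leq A,\qquad XK+A|K|\geq1\quad\text{on }M.
\end{equation}
Set $a:=\|\Pi u\|_{L^2}$ and $V:=\int_Me^{nu}$. Then $V\leq C(1+a^2)$. Moreover there is a smooth function $w$ with $\bar w=0$ such that
\begin{gather}
\|u-\bar u-w\|_{L^1}\leq C,\qquad\|w\|_{H^m}\leq C(1+a),\label{w1}\\
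\la Pw,w\ra+\vartheta\|\Pi w\|_{L^2}^2\leq C\frac{1+a^2}{\log(2+a)}.\label{w2}
\end{gather}
The constant $C$ depends only on $(M,g)$, $A$ and $X$.
\end{prop}

\begin{proof}
Let $R_0$ be a large constant. Until we fix it in Step 4, all constants are independent of $R_0$. Set
$$R:=R_0+V+a^2,\quad\ell:=\log R,\quad\delta:=R^{-2},\quad s:=R^{-3},\quad r:=R^{-5},$$
and $\beta:=1+\int_M|\mu|\leq CR$. Let $\Omega_\pm:=\{\pm K\geq\delta\}$, and write
$$\mu_\pm:=|\mu|1_{\Omega_\pm},\qquad\sigma:=\mu_+-\mu_-,\qquad\mu_0:=\mu-\sigma.$$
Then
\begin{equation}\label{basic}
\int_M|\mu_0|\leq\delta V\leq\frac1R,\qquad\Big|\int_M\sigma\Big|\leq C,\qquad\dist\big(\Omega_\pm,\{\pm K\leq0\}\big)\geq\frac\delta A.
\end{equation}
Also $\|Gq\|_{C^1}\leq C$, and every fixed norm of $\psi$ is at most $Ca$. Define
$$f:=T\sigma,\qquad w:=Gf+\psi,\qquad\cN:=1+\|f\|_{H^{-m}}.$$
Since $\|\phi-T\phi\|_{L^\infty}\leq Cr\|\nabla\phi\|_{L^\infty}$, every smooth $\phi$ satisfies
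\begin{equation}\label{dual}
\Big|\int_M\phi\sigma\Big|\leq\cN\|\phi\|_{H^m}+Cr\beta\|\nabla\phi\|_{L^\infty}.
\end{equation}

\medskip
\noindent\emph{Step 1.} We claim that
\begin{equation}\label{energy}
\la f,w\ra\leq C(\beta\ell+a).
\end{equation}
We have $\la f,w\ra=\int_M(Tw)\sigma$ and $Tw=TGT\sigma+T\psi$. We bound $Tw$ from above on $\Omega_+$ and from below on $\Omega_-$.

On $\Omega_+$, apply Lemma \ref{green}(c) to $\mu_+$ and Lemma \ref{green}(d) to $\mu_-$. Since $|TG\mu_0|\leq C\ell/R$, we find
$$TGT\sigma\leq TG\sigma+Cr^2\beta+Cr\beta/\delta\leq TG\mu+C.$$
By \eqref{rep}, $Tw\leq Tu-\bar u+C$ there. Jensen's inequality gives $e^{nTu}\leq Te^{nu}\leq Cr^{-n}V$. Hence
$$Tw\leq C\ell-\bar u\quad\text{on }\Omega_+.$$

On $\Omega_-$, apply (c) to $\mu_-$ and (d) to $\mu_+$. This gives $TGT\sigma\geq G\sigma-C$. By \eqref{basic} and Lemma \ref{green}(a), on $\Omega_-$ we also have
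\begin{equation}\label{onneg}
G\mu_0\leq C\ell/R,\qquad G\mu\leq C\beta\ell.
\end{equation}
Using the first of these bounds and $|T\psi-\psi|\leq Car\leq C$, we obtain
$$Tw\geq u-\bar u-C\quad\text{on }\Omega_-.$$

The function $-ue^{nu}$ is bounded above. Therefore
$$\la f,w\ra\leq C\beta\ell-\int_Mu\mu_--\bar u\int_M\sigma\leq C\beta\ell+C|\bar u|.$$
It remains to deal with $\bar u$. Jensen's inequality gives $\bar u\leq C\ell$. By \eqref{rep} and \eqref{onneg}, $u\leq\bar u+C_1(\beta\ell+a)$ on $\Omega_-$. If $\bar u\geq-C_1(\beta\ell+a)$, then \eqref{energy} follows. Otherwise $u\leq0$ on $\Omega_-$, so that $\int_M\mu_-\leq C$, and $\beta\leq C$ by \eqref{basic}. In this case \eqref{energy} follows from the direct bound $\la f,w\ra\leq C\beta^2\ell+C\beta a$.

Since $\la f,Gf\ra\leq\la f,w\ra+Ca\cN$ and $|\bar f|\leq C$, we deduce from \eqref{energy} that
\begin{equation}\label{N}
\cN^2\leq C(\beta\ell+a^2).
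\end{equation}

\medskip
\noindent\emph{Step 2.} We claim that
\begin{equation}\label{beta}
\cN^2\leq C(R/\ell+a^2),\qquad\beta\ell\leq CR/\ell.
\end{equation}
Let $\ve:=\ell^{-2}\geq\delta$. The sets $\{\pm K\geq\ve\}$ are at distance at least $2\ve/A$ from each other. Choose a smooth $\phi$ with $|\phi|\leq1$, equal to $\pm1$ on these sets, and with $|\nabla^j\phi|\leq C\ve^{-j}$ for $j\leq m$. By \eqref{dual},
$$\beta\leq1+\int_M\phi\sigma+2\ve V\leq C\ve^{-m}\cN+2\ve R.$$
Thus $\beta\ell\leq C\ell^{n+1}\cN+2R/\ell$. Inserting this in \eqref{N} and using $\ell^{2n+2}\leq CR/\ell$, we get the first inequality of \eqref{beta}. In particular $\cN\leq C\sqrt R$, which gives the second.

\medskip
\noindent\emph{Step 3.} We claim that
\begin{equation}\label{V}
V\leq C(\beta+\cN^2+a^2).
\end{equation}
By \eqref{basic} and \eqref{dual}, $|\int_M(X\psi)\mu|\leq Ca\cN$. Since $H_X$ is bounded, replacing $\mu$ by $\sigma$ changes $\la\mu,H_X\mu\ra$ by at most $C\beta/R\leq C$. Hence \eqref{poho} and \eqref{hyp} give
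$$V\leq C\beta+Ca\cN+C|\la\sigma,H_X\sigma\ra|.$$
By Lemma \ref{green}(b), $|\la\sigma,TH_XT\sigma\ra|=|\la f,H_Xf\ra|\leq C\cN^2$. The kernel $TH_XT-H_X$ is bounded in absolute value by $C\min\{1,r/d\}$, and $r\beta^2/s\leq C$. So it suffices to prove
\begin{equation}\label{close}
\iint_{d(x,y)\leq s}|\sigma(x)||\sigma(y)|\leq C\cN^2.
\end{equation}

Let $\{x_i\}$ be a maximal $s$-separated subset of $M$. Take cut-off functions $\chi_i\geq0$ equal to $1$ on $B_{2s}(x_i)$, supported in $B_{3s}(x_i)$, with $|\nabla^j\chi_i|\leq Cs^{-j}$ for $j\leq m$. For $R_0>6A$, \eqref{basic} shows that $\sigma$ does not change sign on any $B_{3s}(x_i)$. Therefore the left-hand side of \eqref{close} is at most
$$B^2:=\sum_ib_i^2,\qquad b_i:=\int_M\chi_i\sigma.$$
Let $\phi:=\sum_ib_i\chi_i$. The supports have bounded overlap and $n=2m$, so $\|\phi\|_{H^m}\leq CB$ and $\|\nabla\phi\|_{L^\infty}\leq CB/s$. Now \eqref{dual} gives
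$$B^2=\int_M\phi\sigma\leq CB(\cN+r\beta/s)\leq CB\cN.$$
This proves \eqref{close}, and with it \eqref{V}.

\medskip
\noindent\emph{Step 4.} By \eqref{beta} and \eqref{V}, $V\leq C_2(R/\ell+a^2)$. Fix $R_0$ so large that also $\log R_0\geq2C_2$. Then $R\leq R_0+R/2+Ca^2$, and hence
$$V\leq R\leq C(1+a^2),\qquad\|w\|_{H^m}\leq C(\cN+a)\leq C(1+a).$$
The function $u-\bar u-w=G\mu_0+(G-GT)\sigma-Gq$ is bounded in $L^1$ by Lemma \ref{green}(a), (d). This proves \eqref{w1}, and it gives $\|\Pi(u-w)\|_{L^2}\leq C$. Finally $Lw=f-\bar f+(\tau-\vartheta)\Pi u$, so that
$$\la Pw,w\ra+\vartheta\|\Pi w\|_{L^2}^2=\la f,w\ra+(\tau-\vartheta)\la\Pi(u-w),\Pi w\ra\leq C(R/\ell+1+a)$$
by \eqref{energy} and \eqref{beta}. This implies \eqref{w2}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} We prove the theorem, more generally, for solutions of
\begin{equation}\label{genseq}
Pu_k+\vartheta_k\Pi u_k+q_k=Q_ke^{nu_k},\qquad\vartheta_k\to0,\quad q_k\to Q_g\ \text{ in }C^0(M),
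\end{equation}
with the same definition of $\ind(u_k)$. By \eqref{reg} there is a smooth vector field $X$ with $XQ_0\geq3$ on $\{Q_0=0\}$. Then \eqref{hyp} holds with $K=Q_k$, for a fixed $A$ and all large $k$. Proposition \ref{key} gives \eqref{volest}. Set $\mu_k:=Q_ke^{nu_k}$. We pass to subsequences without further mention.

\medskip
\noindent\emph{Case 1: $(a_k)$ is bounded.} The volumes are bounded, so this is essentially the situation of \cite[Thm. 2]{Mar}. We include a short proof which covers \eqref{genseq}.

We have $\bar u_k\leq C$, and $u_k-\bar u_k-G\mu_k$ is bounded in $C^1$. Let $e^{nu_k}\rightharpoonup\nu$. Then $\mu_k\rightharpoonup\mu:=Q_0\nu$ and $\mu_k^+\rightharpoonup\mu^+$. The set
$$S:=\{x\in M:\mu(\{x\})\geq\gamma_m\}$$
is finite and contained in $\{Q_0>0\}$.

A point outside $S$ is the center of a small ball $B$ with $\int_B\mu_k^+\leq\theta\gamma_m$ for some $\theta<1$ and all large $k$. On a smaller concentric ball,
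$$u_k(x)-\bar u_k\leq C+\frac1{\gamma_m}\int_B\log\frac1{d(x,y)}\,\mu_k^+(y)\,dy.$$
By Jensen's inequality, $e^{nu_k}$ is bounded in $L^p$ on the smaller ball for $1<p<1/\theta$. Hence, by \eqref{rep}, $u_k-\bar u_k$ is locally bounded in $M\setminus S$.

Suppose that $(\bar u_k)$ is bounded. Near a point $x_0\in S$ we have $\mu\geq\gamma_m\delta_{x_0}$, so $e^{nG\mu}\geq c\,d(\cdot,x_0)^{-n}$, which is not integrable. Since $G\mu_k\to G\mu$ in $L^1$, this contradicts Fatou's lemma. Thus $S=\emptyset$, $(u_k)$ is bounded in $L^\infty$, and elliptic estimates give (i).

Suppose that $\bar u_k\to-\infty$. Then $u_k\to-\infty$ locally uniformly in $M\setminus S$, and $\nu$ is supported in $S$. Given $x_0\in S$, apply \eqref{poho} with a vector field $X$ which equals $\frac12\nabla d(\cdot,x_0)^2$ near $x_0$ and vanishes near $S\setminus\{x_0\}$. The last term tends to $0$, because $X=0$ on $S$. The bounded kernel $H_X$ has limit $-1/\gamma_m$ at $(x_0,x_0)$ and limit $0$ at the other points of $S\times S$. We obtain
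$$\mu(\{x_0\})=\frac{\mu(\{x_0\})^2}{2\gamma_m}.$$
Hence $\mu(\{x_0\})=\Lambda_1$, and (ii) holds.

\medskip
\noindent\emph{Case 2: $a_k\to\infty$.} Let $w_k$ be given by Proposition \ref{key}. By \eqref{w1}, $w_k/a_k\rightharpoonup\varphi$ in $H^m$, and $(u_k-\bar u_k)/a_k\to\varphi$ in $L^1$ and almost everywhere. Since $\|\Pi\varphi\|_{L^2}=1$, the function $\varphi$ is not constant. By \eqref{w2} and lower semicontinuity, $\la P\varphi,\varphi\ra\leq0$.

Jensen's inequality and \eqref{volest} give $\int_Mu_k^+\leq C\log a_k$. Thus $\bar u_k/a_k\to\lambda\in[-\infty,0]$ with $\varphi+\lambda\leq0$. It follows that $u_k\to-\infty$ almost everywhere in $\{\varphi<\operatorname{ess\,sup}\varphi\}$.

Assume now that $\ind(u_k)\leq J$ for all $k$. By \eqref{genseq}, $\mu_k/a_k\to P\varphi$ as distributions. Let $S'$ be the set of points such that every neighborhood contains the support of a smooth $\chi$ with $\la P\varphi,\chi^2\ra>0$. For such a $\chi$,
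$$\la P\chi,\chi\ra-n\int_M\chi^2\mu_k\to-\infty.$$
Since $P$ is a local operator, $J+1$ such functions with disjoint supports would give $\ind(u_k)>J$ for large $k$. Hence $S'$ is finite.

A test function $\phi\geq0$ is the $C^\infty$-limit, as $\ve\to0$, of the squares of $\zeta\sqrt{\phi+\ve}$, where $\zeta$ is a cut-off function equal to $1$ on $\supp\phi$. With a partition of unity we infer that $P\varphi\leq0$ in $M\setminus S'$. Let $0\leq\eta_\ve\leq1$ be a cut-off function at scale $\ve$ around $S'$, equal to $1$ near $S'$. Since $n=2m$, the functions $\eta_\ve$ are bounded in $H^m$, and they tend weakly to $0$. As $P\varphi\in H^{-m}$, for every smooth $\phi\geq0$ we get
$$\la P\varphi,\phi\ra=\lim_{\ve\to0}\la P\varphi,(1-\eta_\ve)\phi\ra\leq0.$$
So $P\varphi$ is a non-positive measure on $M$. Its mass is $\la\varphi,P1\ra=0$, whence $P\varphi=0$.\hfill$\square$

\section{The case of positive total $Q$-curvature}\label{secexist}

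In this section we assume the hypotheses of Theorem \ref{exist}. Let $\mathcal H$ be the space of $H^m$ functions with mean value zero, with the norm $\|w\|^2:=\la Lw,w\ra$. On the open set $\mathcal U:=\{w\in\mathcal H:\int_MKe^{nw}>0\}$ define
$$F(w):=\frac12\la Pw,w\ra+\int_MQ_gw-\frac\kappa n\log\int_MKe^{nw}.$$
A critical point of $F$ solves \eqref{presc} after addition of a constant. We shall find approximate solutions with bounded Morse index, using the barycenter construction of \cite{DM}, localized to $\{K\geq0\}$ as in \cite{DLR}. We first need an improved Moser--Trudinger inequality, of the type introduced in \cite{CL1}.

\begin{lemma}\label{MT}
Let $0<\Lambda<\Lambda_1$, and let $\Omega_1,\dots,\Omega_j\subset M$ be non-empty open sets with disjoint closures. Then
$$\sum_{i=1}^j\log\int_{\Omega_i}e^{nw}\leq\frac n{2\Lambda}\|w\|^2+C\qquad\text{for all }w\in\mathcal H.$$
\end{lemma}

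\begin{proof}
We may assume that $w$ is smooth. For a bounded probability density $\rho$, Jensen's inequality and Lemma \ref{green}(a) give $\int_M\exp(\frac{n\Lambda}2G\rho)\leq C$. A second application of Jensen's inequality gives $\int_M\rho\log\rho\geq\frac{n\Lambda}2\la\rho,G\rho\ra-C$.

Let $\rho_i$ be the probability density proportional to $e^{nw}1_{\Omega_i}$, and let $f:=\sum_i\rho_i$. The products $\la\rho_i,G\rho_{i'}\ra$ with $i\neq i'$ are bounded. Hence
$$\sum_i\log\int_{\Omega_i}e^{nw}=n\la w,f\ra-\sum_i\int_M\rho_i\log\rho_i\leq n\la w,f\ra-\frac{n\Lambda}2\la f,Gf\ra+C.$$
We conclude by using $\la w,f\ra\leq\|w\|\la f,Gf\ra^{1/2}$.
\end{proof}

In particular $e^{n|w|}$ is bounded in every $L^p$, $p<\infty$, on bounded subsets of $\mathcal H$. It follows that $w\mapsto\int_MKe^{nw}$ is real analytic, with compact gradient. Moreover
\begin{equation}\label{below}
F(w)\geq-C(1+\|w\|^2).
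\end{equation}

Let $Y:=\{K\geq0\}$. Fix $\eta>0$ so small that $Y':=\{K\geq\eta\}$ is a deformation retract of both $Y$ and $M_+$. Let $B_I(Y)$ be the set of probability measures on $Y$ supported in at most $I$ points, with the weak topology. Thus $B_0(Y)=\emptyset$. For $I\geq1$, Lemma \ref{bary} in the appendix provides a retraction $\mathcal R:\mathcal O\to B_I(Y)$, where $\mathcal O$ is a neighborhood of $B_I(Y)$ in the space of probability measures on $Y$.

Write $|z|$ for the $L^2$ norm on $E$. Let $D$ be the closed unit ball of $E$, and $\pi(z):=z/\max\{1,|z|\}$. Consider the joins
$$Z:=B_I(Y)*\partial D,\qquad Z':=B_I(Y')*\partial D.$$
We write their points as $[\sigma,z]$ with $z\in D$, where the measure $\sigma$ is disregarded when $|z|=1$. In particular $Z=\partial D$ if $I=0$, and $Z=B_I(Y)$ if $E=\{0\}$. If $Z\neq\emptyset$, then $Z$ has non-zero reduced homology by Lemma \ref{bary}. The inclusion $Z'\to Z$ is a homotopy equivalence, so it is then not null-homotopic.

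\begin{prop}\label{link}
Assume that $Z\neq\emptyset$. There are $\Theta>0$ and a continuous map $\Phi:Z'\to\{F\leq-\Theta-1\}$ which is null-homotopic in $\mathcal U$, but not in $\{F\leq-\Theta\}$.
\end{prop}

\begin{proof}
\emph{Step 1.} For $w\in\mathcal U$ let $\rho_w$ be the probability measure on $Y$ proportional to $K^+e^{nw}$. Suppose that $F(w_k)\to-\infty$, $|\Pi w_k|\leq1$ and $\rho_{w_k}\rightharpoonup\rho$. We claim that $\rho\in B_I(Y)$.

Otherwise take small balls $\Omega_i$ around $I+1$ points of $\supp\rho$. For large $k$ we have $\int_MKe^{nw_k}\leq C\int_{\Omega_i}e^{nw_k}$ for each $i$. Choose $\Lambda<\Lambda_1$ with $\kappa<(I+1)\Lambda$. By Lemma \ref{MT},
\begin{equation}\label{coerc}
F(w_k)\geq\frac12\Big(1-\frac\kappa{(I+1)\Lambda}\Big)\|w_k\|^2-C\|w_k\|-C\geq-C,
\end{equation}
a contradiction. For $I=0$ this means that no such sequence exists. Consequently, for large $\Theta$ the map
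$$\Psi:\{F\leq-\Theta\}\to Z,\qquad\Psi(w):=[\mathcal R(\rho_w),\pi(\Pi w)],$$
is well defined and continuous.

\medskip
\noindent\emph{Step 2.} Let $b:=\max\{\kappa,\Lambda_1\}$, so that $2b>(I+1)\Lambda_1$. Let $r$ be small, $T=e^{r^2\Delta}$ and $\ell:=\log\frac1r$. For $\sigma\in B_{I+1}(Y')$ and $z\in D$ set
$$v_\sigma:=b\,GT\sigma,\qquad w_{\sigma,z}:=v_\sigma+\ell^{3/4}z,\qquad\mathcal E(\sigma):=\la T\sigma,GT\sigma\ra.$$
All the estimates below are uniform in $\sigma$ and $z$. If $\sigma$ has at most $j$ atoms, the squares of their masses add up to at least $1/j$. Hence Lemma \ref{green} gives
$$\frac{2\ell}{j\Lambda_1}-C\leq\mathcal E(\sigma)\leq C\ell.$$
It also gives
$$\|v_\sigma\|_{L^1}\leq C,\qquad|\nabla v_\sigma|\leq\frac Cr,\qquad v_\sigma\leq C+C\log^+\frac1{\dist(\cdot,\supp\sigma)}.$$
Since $\max v_\sigma\geq\la v_\sigma,T\sigma\ra=b\,\mathcal E(\sigma)$, a maximum point $x_*$ of $v_\sigma$ approaches $\supp\sigma$ as $r\to0$. For $w=w_{\sigma,z}$ and small $r$ we therefore have
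$$\int_{B_r(x_*)}Ke^{nw}\geq\exp\big(nb\,\mathcal E(\sigma)-n\ell-C\ell^{3/4}\big)\geq e^{c\ell}.$$
The integral of $|K|e^{nw}$ outside the $\ve$-neighborhood of $\supp\sigma$ is at most $C_\ve\exp(C\ell^{3/4})$. Hence $w\in\mathcal U$, and the mass of $\rho_w$ outside this neighborhood tends to $0$ as $r\to0$.

We have $\la Pv_\sigma,v_\sigma\ra\leq b^2\mathcal E(\sigma)$ and $|\la v_\sigma,Pz\ra|\leq C$. Also $\la Pz,z\ra\leq-c|z|^2$, because $\ker P$ consists of constants. Thus
\begin{equation}\label{test}
F(w_{\sigma,z})\leq\Big(\frac{b^2}2-\kappa b\Big)\mathcal E(\sigma)+\kappa\ell-c\,\ell^{3/2}|z|^2+C\ell^{3/4}.
\end{equation}
The right-hand side tends to $-\infty$ as $r\to0$ if $|z|\geq\frac12$. It also does so if $I\geq1$ and $\sigma\in B_I(Y')$. Indeed, then $b=\kappa$, and the right-hand side is at most $\kappa\ell(1-\frac\kappa{I\Lambda_1})+C\ell^{3/4}$.

\medskip
\noindent\emph{Step 3.} Fix $p\in Y'$ and define
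$$\Phi([\sigma,z]):=w_{\sigma',z},\qquad\sigma':=(1-\lambda)\sigma+\lambda\delta_p,\qquad\lambda:=(2|z|-1)^+.$$
This is a continuous map on $Z'$. By \eqref{test}, $F\circ\Phi\leq-\Theta-1$ for small $r$. Moving $(\sigma',z)$ linearly to $(\delta_p,0)$ shows that $\Phi$ is null-homotopic in $\mathcal U$.

With $w=\Phi([\sigma,z])$ and $t\in[0,1]$, consider
$$[\sigma,z]\mapsto\Big[\mathcal R\big((1-t)\rho_w+t\sigma\big),\ \pi\big((1-t)\Pi v_{\sigma'}+\ell^{3/4}z\big)\Big].$$
This is well defined and continuous for small $r$. Indeed, if $|z|\leq\frac12$, the measure $(1-t)\rho_w+t\sigma$ is concentrated near $\supp\sigma$ and so belongs to $\mathcal O$. If $|z|\geq\frac12$, the second entry lies in $\partial D$, since $|\Pi v_{\sigma'}|\leq C$.

This homotopy joins $\Psi\circ\Phi$ to the map $[\sigma,z]\mapsto[\sigma,\pi(\ell^{3/4}z)]$. Decreasing the factor $\ell^{3/4}$ to $1$, we reach the inclusion $Z'\to Z$. Hence $\Phi$ is not null-homotopic in $\{F\leq-\Theta\}$.
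\end{proof}

\noindent\emph{Proof of Theorem \ref{exist}.} If $Z=\emptyset$, then $I=0$ and $E=\{0\}$. In this case $F$ is coercive as in \eqref{coerc}, with $\Omega_1=M$, and it has a minimizer in $\mathcal U$. We now assume that $Z\neq\emptyset$.

\medskip
\noindent\emph{Step 1.} The cone $\mathcal C$ over $Z'$ is a compact polyhedron, which we embed in some $\R^J$. For $0<\ve<\ve_0$ set
$$F_\ve(w):=F(w)+\frac\ve4\|w\|^4,\qquad c(\ve):=\inf_h\max_{\mathcal C}F_\ve\circ h,$$
where $h:\mathcal C\to\mathcal U$ runs over the continuous extensions of $\Phi$. The function $c(\ve)$ is non-decreasing. By Proposition \ref{link}, if $\ve_0$ is small,
$$\max_{Z'}F_\ve\circ\Phi<-\Theta\leq c(\ve)\leq C.$$

By \eqref{below}, the sublevels of $F_\ve$ are bounded. On each of them $\int_MKe^{nw}$ is therefore bounded away from $0$. The gradient of $F_\ve$ there is $(1+\ve\|w\|^2)w$ plus a compact map. Hence $F_\ve$ satisfies the Palais--Smale condition and has Fredholm Hessian. Truncate $F_\ve$ smoothly above the level $c(\ve)+1$, and extend it by a constant to all of $\mathcal H$. Theorem \ref{index} in the appendix then gives a critical point $w_\ve$ of $F_\ve$, at level $c(\ve)$, with Morse index at most $J$.

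\medskip
\noindent\emph{Step 2.} We use a variant of Struwe's monotonicity argument \cite{Str}. We claim that
\begin{equation}\label{mono}
\tfrac14\|w_\ve\|^4=c'(\ve)\quad\text{for almost every }\ve.
\end{equation}
The set $\Sigma:=\{(\ve,w):\nabla F_\ve(w)=0\}$ is the zero set of a real analytic Fredholm map. By the Lyapunov--Schmidt reduction, it is locally an analytic subset of a finite-dimensional analytic manifold. Hence it is a countable union of finite-dimensional smooth manifolds $\Sigma_i$. On each $\Sigma_i$, the differential of the function $(\ve,w)\mapsto F_\ve(w)$ is $\frac14\|w\|^4d\ve$.

By Sard's theorem, almost every $\ve$ is a regular value of all the projections $\Sigma_i\to(0,\ve_0)$. Near a regular point in $\Sigma_i$ we have $F_\ve(w)=\xi(\ve)$ for a smooth function $\xi$, and $\xi'(\ve)=\frac14\|w\|^4$. Countably many functions $\xi$ suffice to cover all regular points. For each of them, $\xi'=c'$ almost everywhere on the set $\{\xi=c\}$. This proves \eqref{mono}.

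Since $c'$ is integrable, there are $\ve_k\to0$ such that $w_k:=w_{\ve_k}$ satisfies $\ve_k\|w_k\|^4\leq1$. Then $\theta_k:=\ve_k\|w_k\|^2\leq\sqrt{\ve_k}\to0$.

\medskip
\noindent\emph{Step 3.} Add a constant to $w_k$ to obtain $u_k$ with $\int_MKe^{nu_k}=\kappa/(1+\theta_k)$. The Euler--Lagrange equation becomes
$$Pu_k+\frac{\tau\theta_k}{1+\theta_k}\Pi u_k+\frac{Q_g}{1+\theta_k}=Ke^{nu_k},$$
which has the form \eqref{genseq}. If $\phi\in H^m$ satisfies $\bar\phi=0$, $\Pi\phi=0$, $\la Lw_k,\phi\ra=0$ and $\int_MKe^{nu_k}\phi=0$, then
$$F_{\ve_k}''(w_k)[\phi,\phi]=(1+\theta_k)\Big(\la P\phi,\phi\ra-n\int_MKe^{nu_k}\phi^2\Big).$$
Hence $\ind(u_k)\leq J+\dim E+3$. Apply Theorem \ref{main}, in the form proved for \eqref{genseq}. Alternative (iii) is impossible because $\ker P=\{constants\}$. Alternative (ii) is impossible because $\kappa\notin\Lambda_1\Z$. So a subsequence converges to a solution of \eqref{presc}, which is smooth by elliptic regularity.\hfill$\square$

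\section{The case $M=S^1\times N$}\label{secexample}

\noindent\emph{Proof of Theorem \ref{example}.} Fix a closed hyperbolic three-manifold $N$, and scale it to have sectional curvature $-\omega^2/4$, where $1<\omega<2$. Let $M:=S^1\times N$, with $t\in S^1=\R/2\pi\Z$. The product metric is locally conformally flat, and $\chi(M)=0$. In dimension four,
$$P=\Delta^2-\diver\big(\tfrac23R_gg-2\mathrm{Ric}_g\big)\nabla,\qquad Q_g=\tfrac16\big(-\Delta R_g+R_g^2-3|\mathrm{Ric}_g|^2\big).$$
On $M$ this gives $P=\Delta^2+\omega^2\partial_t^2$ and $Q_g=0$. The eigenvalues of $P$ are $(j^2+\lambda)^2-\omega^2j^2$, where $j\in\Z$ and $\lambda$ is an eigenvalue of $-\Delta_N$. We take $\omega$ close to $1$. Then $\ker P=\{constants\}$, and $1-\omega^2$ is the only negative eigenvalue.

\medskip
\noindent\emph{Step 1.} For each $k\geq1$ there is an even function $z_k$ on $S^1$, with mean value zero, such that
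\begin{equation}\label{ode}
z_k''''+\omega^2z_k''=k(\cos t-c_k)\rho_k,\qquad\rho_k:=\frac{e^{z_k}}{\int_0^\pi e^{z_k}},\quad c_k:=\int_0^\pi\rho_k\cos t\,dt.
\end{equation}
Indeed, for any even continuous function in place of $z_k$, the right-hand side has mean value zero and $L^1$ norm at most $4k$. The operator on the left is invertible on functions with mean value zero, and its inverse maps $L^1$ compactly into $C^0$. So Schauder's fixed point theorem applies.

Define $u_k$ by $4e^{4u_k}=k\rho_k$. Then $Pu_k=(\cos t-c_k)e^{4u_k}$ and $\vol(g_k)\to\infty$. Set $b:=\pi/\omega$. We shall prove that, along a subsequence,
\begin{equation}\label{goal}
c_k\to\cos b,\qquad k\rho_k\to0\ \text{ locally uniformly in }[0,b).
\end{equation}
This gives the theorem with $Q_0=\cos t-\cos b$.

\medskip
\noindent\emph{Step 2.} On $[0,\pi]$ let $h_k(t):=k\int_0^t(\cos s-c_k)\rho_k\,ds$. This function vanishes at $0$ and $\pi$, increases up to $t_k:=\arccos c_k$, and then decreases. In particular $h_k\geq0$. The function $y=z_k'$ solves $y''+\omega^2y=h_k$ with $y(0)=y(\pi)=0$. Since $\sin\omega\pi<0$,
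$$z_k'(t)=\int_0^\pi\Gamma(t,s)h_k(s)\,ds,\qquad\Gamma(t,s):=\frac{\sin(\omega\min\{t,s\})\,\sin(\omega(\pi-\max\{t,s\}))}{\omega|\sin\omega\pi|}.$$
The kernel $\hat\Gamma(t,s):=\Gamma(t,s)/\sin s$ is bounded and extends continuously to $(0,\pi)\times[0,\pi]$. Set
$$\alpha_k:=\int_0^\pi h_k\sin s\,ds=k\int_0^\pi(\cos s-c_k)^2\rho_k\,ds,\qquad\nu_k:=\frac{h_k\sin s\,ds}{\alpha_k}.$$
Then $\nu_k$ is a probability measure, and $|z_k'|\leq C\alpha_k$. So $\rho_k$ is comparable to its maximum on an interval of length $c/(1+\alpha_k)$. It follows that
$$\frac1\pi\leq\max\rho_k\leq C(1+\alpha_k),\qquad\alpha_k\geq ck(1+\alpha_k)^{-5}.$$
In particular $\alpha_k\to\infty$ and $k\max\rho_k\leq C\alpha_k^7$.

Along a subsequence, $\nu_k\rightharpoonup\nu$ and $(z_k-\max z_k)/\alpha_k\to\phi$ uniformly, where
\begin{equation}\label{phi}
\max\phi=0,\qquad\phi'(t)=\int_{[0,\pi]}\hat\Gamma(t,s)\,d\nu(s)\quad\text{for }0<t<\pi.
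\end{equation}
The polynomial bound on $k\max\rho_k$ gives
\begin{equation}\label{decay}
k\rho_k\to0\quad\text{locally uniformly in }\{\phi<0\}.
\end{equation}

\medskip
\noindent\emph{Step 3.} Since $\pi/2<\omega\pi/2<\pi$,
$$\int_0^\pi\Gamma(t,s)\,dt=\frac1{\omega^2}\Big(1-\frac{\cos\omega(s-\pi/2)}{\cos(\omega\pi/2)}\Big)\geq c\sin s.$$
Hence $\phi(0)<\phi(\pi)\leq0$. Let $t_*>0$ be the first zero of $\phi$. By \eqref{decay}, $h_k\to0$ locally uniformly in $[0,t_*)$, so $\nu([0,t_*))=0$. Then \eqref{phi} gives
$$\phi(t)=\phi(0)+B(1-\cos\omega t)\quad\text{on }[0,t_*],$$
with $B>0$. On this interval $\phi$ attains its maximum only at $t_*$, so $t_*\leq b<\pi$. Thus $t_*$ is an interior maximum point and $\phi'(t_*)=0$. This forces $t_*=b$, and the second part of \eqref{goal} follows.

For $t\in(b,\pi)$ we have $\hat\Gamma(t,b)=0$, and $\hat\Gamma(t,s)<0$ for $s\in(b,\pi]$. If $\nu((b,\pi])>0$, then \eqref{phi} gives $\phi<0$ on $(b,\pi]$. But then \eqref{decay} and $h_k(\pi)=0$ imply $\nu((b,\pi])=0$, a contradiction. Therefore $\nu=\delta_b$. Since $h_k$ is monotone on either side of $t_k$, this is possible only if $t_k\to b$. The proof of \eqref{goal} is complete.\hfill$\square$

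\appendix
\section{Some auxiliary results}

\noindent\emph{Proof of Lemma \ref{green}.} The operator $G$ is a classical pseudodifferential operator of order $-n$ with principal symbol $|\xi|^{-n}$. In $\R^n$, the function $-\gamma_m^{-1}\log|x|$ is a fundamental solution of $(-\Delta)^m$. Hence, near the diagonal,
$$G=-\gamma_m^{-1}\log d+G_1,$$
where $G_1$ is the kernel of an operator of order $-n-1$. We use the following standard facts (see \cite[Ch. XVIII]{Hor}). A kernel of order $-n-1$ is continuous. A kernel of order $-n+1$ is $O(1/d)$. A derivative raises the order by at most one, and $X_x+X_y$, being tangent to the diagonal, does not raise it.

These facts give (a). They also show that $H_X$ has order $-n$. So it maps $H^{-m}$ to $H^m$, and $|\nabla H_X|\leq C/d$. If $\gamma$ is the short unit speed geodesic from $x$ to $y$, then
$$(X_x+X_y)\log d=\frac1d\int_0^dg(\nabla_{\gamma'}X,\gamma')\,dt.$$
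This is bounded, and it tends to $1$ as $x,y\to x_0$ if $\nabla X(x_0)=\mathrm{Id}$. The function $(X_x+X_y)G_1$ is continuous, and it is the derivative of $G_1$ along the flow of $(X,X)$. It therefore vanishes at the fixed point $(x_0,x_0)$. This proves (b).

If $n\geq4$, then $\Delta_xG=-(n-2)\gamma_m^{-1}d^{-2}+O(1/d)\leq C$ as distributions. If $n=2$, then $L=-\Delta$, and again $\Delta_xG\leq C$. Integrating $\frac{d}{dt}e^{t\Delta}G=e^{t\Delta}\Delta_xG\leq C$ gives $TG\leq G+Cr^2$. The rest of (c) follows by symmetry and the positivity of $T$.

The heat kernel is symmetric and non-negative, has integral $1$, and satisfies $T\leq Cr^{-n}\exp(-cd^2/r^2)$. In particular
\begin{equation}\label{heat}
\int_MT(x,x')d(x,x')\,dx'\leq Cr,\qquad\int_M\frac{T(x,x')}{d(x',y)}\,dx'\leq\frac C{r+d(x,y)}.
\end{equation}
Let $W$ be $G$ or $H_X$, and let $d=d(x,y)$. If $d(x,x')\leq d/2$, then
$$|W(x',y)-W(x,y)|\leq Cd(x,x')/d.$$
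Otherwise this difference is at most $C+C|\log(d(x',y)/d)|$, and $T(x,x')\leq Cr\,d(x,x')^{-n-1}$. Integration gives $|TW-W|\leq Cr/d$. Smoothing in the other variable and using \eqref{heat}, we obtain (d).

The remaining bounds follow from (a), \eqref{heat} and $T\leq Cr^{-n}$. For the second inequality in \eqref{diag} one also applies Jensen's inequality to $-\log$.\hfill$\square$

\medskip

The next lemma collects known properties of barycenter spaces; compare \cite{BJMR}, \cite{KK}.

\begin{lemma}\label{bary}
Let $Y$ be a compact polyhedron and $I\geq1$. Then $B_I(Y)$ is homeomorphic to a compact polyhedron, and it is a neighborhood retract in the space of probability measures on $Y$. If $Y$ has more than $I$ components, or if $H_j(Y;\Z_2)\neq0$ for some $j\geq1$, then $\tilde H_*(B_I(Y);\Z_2)\neq0$.
\end{lemma}

\begin{proof}
Realize $Y$ as a polyhedron in a Euclidean space. The moments of order at most $2I$ embed $B_I(Y)$ onto a compact semialgebraic set. Such a set is triangulable, hence an absolute neighborhood retract.

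A retraction of $Y$ induces a retraction of $B_I(Y)$. If $Y$ has more than $I$ components, it retracts onto a set of $I+1$ points, whose barycenter space is $S^{I-1}$.

In the second case we may assume that $Y$ is connected. By \cite[Thm. 1.1]{KK}, the suspension of $B_I(Y)$ is homotopy equivalent to the $I$-th symmetric smash power of the suspension of $Y$. By \cite{Dol}, the $\Z_2$-homology of a symmetric smash power depends only on the $\Z_2$-homology of the space. We may therefore replace $Y$ by a wedge of spheres, and then retract onto $S^j$. The $I$-th symmetric smash power of $S^{j+1}$ is a manifold outside a subcomplex of codimension at least two. It thus has a non-zero fundamental class modulo $2$.
\end{proof}

Finally we state the classical estimate for the Morse index at a min-max level; see \cite{LS} and \cite[Ch. 10]{Gho}.

\begin{trm}\label{index}
Let $\mathcal F$ be a $C^2$ functional on a Hilbert space $\mathcal H$. Let $\mathcal C\subset\R^J$ be compact, $Z'\subset\mathcal C$ closed, and $\Phi:Z'\to\mathcal H$ continuous. Set $c:=\inf_h\max_{\mathcal C}\mathcal F\circ h$, where $h:\mathcal C\to\mathcal H$ runs over the continuous extensions of $\Phi$. Assume that $\max_{Z'}\mathcal F\circ\Phi<c$, that $\mathcal F$ satisfies the Palais--Smale condition at level $c$, and that its Hessian is Fredholm at the critical points of that level. Then $\mathcal F$ has a critical point at level $c$ with Morse index at most $J$.
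\end{trm}

\end{document}
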